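\documentclass{amsart}
\usepackage{enumerate, amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calv}{{\mathcal V}}
\newcommand{\calz}{{\mathcal Z}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\sfC}{{\mathsf C}}
\newcommand{\bdot}{\bullet}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Gerstenhaber Structure of Hochschild Cohomology]
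{The Gerstenhaber Structure on Hochschild Cohomology of a Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the Gerstenhaber bracket, together with the cup product, on the
Hochschild cohomology of a complete intersection over any commutative ring. When $2$ is invertible,
the bracket is the Schouten bracket plus explicit torsion terms indexed by prime powers. In every odd
characteristic there is a finite dimensional complete intersection for which no change of Hodge
decomposition removes these terms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

The Hochschild cohomology of an algebra carries two operations, the cup product and the Lie bracket
of Gerstenhaber \cite{Ger}. For a polynomial ring these are the exterior product and the Schouten
bracket of polyvector fields.

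For a complete intersection $A$ over a commutative ring $K$, Buchweitz and Roberts
\cite[Thm.~2.11]{BR} determined the first operation: the cohomology ring is that of a differential
graded (DG) Clifford algebra built from the Hessians of the equations. The Clifford product cannot
always be replaced by the exterior one, as $K[x]/(x^{2})$ shows in characteristic $2$.

Our aim is to extend their theorem to the whole Gerstenhaber algebra. It turns out that
{\em Schouten's formula gives the bracket over every ring, provided its products are taken in a Clifford
algebra and in a prescribed order}.

One might expect the Hessians to disappear once $2$ is inverted. For the product they do. For the
bracket, a $p$--torsion term can survive for each power of each odd prime $p$, and we show that the
term belonging to $p$ itself is a true obstruction, already over a field of characteristic $p$.

The main tool is an action of the Hochschild cochains on a Koszul complex. With the right ordering
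of the variables, this action annihilates all the second order operators that arise in a bracket.

\subsection*{Earlier work}
In characteristic zero, Kontsevich \cite[Appendix]{FK} computes the Hochschild cohomology of a
complete intersection through polyvector fields on its Koszul resolution. The comparison of products
and brackets in that characteristic rests on the formality theorem \cite{Kon, CF}; see \cite{LSX}
for the general statement on DG manifolds. In positive characteristic the bracket has been computed
in special cases, such as truncated polynomial rings \cite{Yang} and cyclic groups \cite{SF, NW}. We
know of no earlier formula for general complete intersections. The failure exhibited here differs from
that in \cite{ABM}, since for complete intersections the additive Hodge decomposition always exists.

Several techniques are borrowed. Section \ref{sec:red} adapts Keller's triangular matrix argument
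\cite{Kel} to the curved Hochschild complexes of \cite{CT}. The action in Section \ref{sec:A} comes from
the Koszul matrix factorization of the diagonal, as used by Dyckerhoff \cite{Dyc} and, to compute cup
products in characteristic zero, by Shklyarov \cite{Shk}. The count modulo $p$ in Section
\ref{sec:C} was suggested by degree computations for the colored Tverberg problem \cite{BMZ}.

\section{Statement of Results}

\begin{sit}
Let $K$ be a commutative ring, $P=K[x_{1},\dots,x_{n}]$, and $A=P/I$ with $I=(f_{1},\dots,f_{c})$.
We assume that $A$ is a {\em complete intersection}, in the sense that the Koszul complex
\[
R=P\otimes_{K}{\bigwedge}(e_{1},\dots,e_{c})\,,\qquad de_{j}=f_{j}\,,
\]
resolves $A$. Degrees are cohomological, so $|e_{j}|=-1$.

We compute the Gerstenhaber algebra $\Hoch^{\bdot}(R/K)$. If $A$ is projective over $K$, for instance
if $K$ is a field, this is the Gerstenhaber algebra $\Hoch^{\bdot}(A/K,A)$. The homological complete
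intersections of \cite[Thm.~2.11]{BR} satisfy our assumption, and for them it is the algebra
$\Ext^{\bdot}_{A^{\ev}}(A,A)$ considered there. See Lemma \ref{lem:RA}.
\end{sit}

\begin{sit}
Introduce variables $s_{j}$ of degree $2$ and set
\[
Q=P[s_{1},\dots,s_{c}]\,,\qquad W=\sum_{j=1}^{c}s_{j}f_{j}\in Q\,.
\]
List the variables as $(z_{1},\dots,z_{N})=(x_{1},\dots,x_{n},s_{1},\dots,s_{c})$. We write
$\partial_{i}=\partial/\partial z_{i}$, and $W_{i},W_{ij},W_{ijl}$ for the partial derivatives of $W$.
The divided derivatives $\partial^{(\alpha)}$ are defined by
$\varphi(z+y)=\sum_{\alpha}\partial^{(\alpha)}(\varphi)y^{\alpha}$, and $\epsilon_{i}\in\mathbb N^{N}$
is the $i$th unit vector.

Let $\Cliff(W)$ be the DG $Q$--algebra with odd generators $t_{i}$ of degree $1-|z_{i}|$, for
$1\leqslant i\leqslant N$, and with
\[
t_{i}^{2}=\partial^{(2\epsilon_{i})}W\,,\qquad t_{i}t_{j}+t_{j}t_{i}=W_{ij}\,,\qquad dt_{i}=W_{i}\,.
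\]
It is free over $Q$ on the monomials $t_{J}=t_{j_{1}}\cdots t_{j_{l}}$ with $j_{1}<\dots<j_{l}$. We let
$\partial_{i}$ act on it by differentiating the coefficients in this basis. For
$a=\varphi\, t_{i_{1}}\cdots t_{i_{k}}$, with $\varphi\in Q$ and $i_{1}<\dots<i_{k}$, and for
homogeneous $b$, put
\begin{equation}
\label{circ}
a\circ b=\sum_{r=1}^{k}(-1)^{(r-1)(|b|-1)}\,\varphi\;
t_{i_{1}}\cdots t_{i_{r-1}}\cdot\partial_{i_{r}}(b)\cdot t_{i_{r+1}}\cdots t_{i_{k}}\,,
\end{equation}
the products being taken in $\Cliff(W)$, and extend bilinearly over $K$.
\end{sit}

\begin{theorem}
\label{ThmA}
Over any commutative ring $K$ there is an isomorphism of graded algebras
\[
H(\Cliff(W))\cong\Hoch^{\bdot}(R/K)
\]
under which the Gerstenhaber bracket of the classes of cycles $a,b$ is the class of the cycle
\[
[a,b]=a\circ b-(-1)^{(|a|-1)(|b|-1)}\,b\circ a\,.
\]
\end{theorem}

The statement on products recovers \cite[Thm.~2.11]{BR}; see Remark \ref{rem:BR}. The generators
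$t_{n+j}$, absent from that theorem, are what the bracket requires in addition.

\begin{example}
A derivation of $A$ lifts to some $\sum a_{i}\partial/\partial x_{i}$ on $P$ that sends $f_{j}$ to
$\sum_{l}u_{jl}f_{l}$. It determines the cycle $a=\sum a_{i}t_{i}-\sum s_{j}u_{jl}t_{n+l}$, and for
$\varphi\in Q$ one finds
$[a,\varphi]=\sum a_{i}\,\partial\varphi/\partial x_{i}-\sum s_{j}u_{jl}\,\partial\varphi/\partial s_{l}$.
\end{example}

\begin{sit}
\label{sit:V}
The basis $t_{J}$ identifies the complex underlying $\Cliff(W)$ with
\[
\calv=Q\otimes_{K}{\bigwedge}(t_{1},\dots,t_{N})\,,\qquad d=\sum_{i}W_{i}\iota_{i}\,,\quad
\iota_{i}=\partial/\partial t_{i}\,.
\]
Reading $t_{n+j}$ as $e_{j}$, this is the complex of polyvector fields on $R$. Call $|J|$ the
{\em length\/} of $\varphi t_{J}$; it has the parity of the degree. The cohomology $H(\calv)$ is graded
by length. Setting the $t_{n+j}$ and $f_{j}$ to zero gives a quasiisomorphism
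\[
\kappa\colon\calv\longrightarrow A[s_{1},\dots,s_{c}]\otimes_{K}{\bigwedge}(t_{1},\dots,t_{n})\,,
\]
so $H(\calv)$ lives in lengths $0,\dots,n$, and its homogeneous pieces are the summands of the Hodge
decomposition recalled in \cite[Rem.~2.12]{BR}.

The classes of length at most $k$, for varying $k$, form the {\em Hodge filtration}. By
\ref{sit:filt} below, in $\Hoch^{m}(R/K)$ these are the classes represented by cochains with at most
$(m+k)/2$ arguments.
\end{sit}

\begin{sit}
\label{sit:ops}
On $\calv\otimes_{K}\calv$ we mark operators on the first and second factor by $'$ and $''$, with the
usual sign rule, and $\mu\colon\calv\otimes_{K}\calv\to\calv$ denotes the exterior product. Put
\begin{align*}
h_{i}&=\iota'_{i}\partial''_{i}\,,& B_{i}&=\sum_{j}W_{ij}(z'')\,\iota''_{j}\iota'_{i}\,,\\
h^{j}&=\iota''_{j}\partial'_{j}\,,& B^{j}&=\sum_{i}W_{ij}(z')\,\iota''_{j}\iota'_{i}\,.
\end{align*}
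For $r\geqslant1$ define
\[
\ell_{r}=(-1)^{r-1}\mu\sum_{i_{1}<\dots<i_{r}}
\left(B_{i_{r}}\cdots B_{i_{2}}h_{i_{1}}+B^{i_{1}}\cdots B^{i_{r-1}}h^{i_{r}}\right)
\]
and $\{a,b\}_{r}=(-1)^{(|a|-1)|b|}\ell_{r}(a\otimes b)$. Then $\{\ ,\ \}_{1}$ is the Schouten bracket.
The operation $\{\ ,\ \}_{r}$ lowers length by $2r-1$, and its coefficients are minors of size $r-1$ of
the Hessian matrix of $W$. We shall see that it passes to $H(\calv)$.
\end{sit}

\begin{theorem}
\label{ThmB}
Assume that $2$ is a unit in $K$, and let $g=\prod_{i<j}(1+\frac12W_{ij}\iota_{i}\iota_{j})$, an
automorphism of the complex $\calv$.
\begin{enumerate}[\rm(1)]
\item The map $g$ induces an isomorphism of graded algebras from $H(\calv)$, with the exterior product,
to $\Hoch^{\bdot}(R/K)$.
\item Under this isomorphism the Gerstenhaber bracket becomes
\[
\{a,b\}_{1}+\sum_{p}\ \sum_{i\geqslant1,\ p^{i}\leqslant n}\{a,b\}_{p^{i}}\,,
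\]
where $p$ runs over the primes that are not units in $K$. Moreover, $p\,\{a,b\}_{p^{i}}=0$ in cohomology.
\end{enumerate}
\end{theorem}

Part (1) supplies a proof of the last sentence of \cite[Rem.~2.12]{BR}. Part (2) extends the
characteristic zero description as follows.

\begin{cor}
If $2$ and $n!$ are units in $K$, then $\Hoch^{\bdot}(R/K)$ is isomorphic as a Gerstenhaber algebra to
$H(\calv)$ with the exterior product and the Schouten bracket.\qed
\end{cor}

In characteristic $2$ the conclusion fails for the product, by the example in the Introduction. In
every other positive characteristic it fails for the bracket.

\begin{theorem}
\label{ThmC}
Over every field $K$ of odd characteristic $p$ there is a finite dimensional local complete intersection
$A$ on whose cohomology $\{\ ,\ \}_{p}$ is nonzero, and for which there is no isomorphism of graded Lie
algebras
\[
\big(H(\calv),\{\ ,\ \}_{1}\big)\cong\big(\Hoch^{\bdot}(A/K,A),[\ ,\ ]\big)
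\]
that identifies the Hodge filtrations.
\end{theorem}

Thus no splitting of the Hodge filtration of this algebra makes the bracket homogeneous of length $-1$.
We make no claim about isomorphisms that ignore the filtration, nor about the nonvanishing of
$\{\ ,\ \}_{p^{i}}$ for $i\geqslant2$.

\section{Reduction to a Polynomial Ring}
\label{sec:red}

\begin{sit}
For a $k$--cochain $u$ and an $l$--cochain $v$ on an algebra concentrated in even degrees, we use
Gerstenhaber's operations
\begin{align*}
(u\cup v)(a_{1},\dots,a_{k+l})&=u(a_{1},\dots,a_{k})\,v(a_{k+1},\dots,a_{k+l})\,,\\
(u\circ v)(a_{1},\dots,a_{k+l-1})&=\sum_{r=1}^{k}(-1)^{(r-1)(l-1)}
u(a_{1},\dots,a_{r-1},v(a_{r},\dots,a_{r+l-1}),\dots)\,,
\end{align*}
the bracket $[u,v]=u\circ v-(-1)^{(k-1)(l-1)}v\circ u$, and the coboundary $\delta$, which for $k=1$ is
$(\delta u)(a,b)=au(b)-u(ab)+u(a)b$. For general graded algebras the Koszul signs are inserted.
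\end{sit}

\begin{lemma}
\label{lem:RA}
With $A$ and $R$ as above, the following hold.
\begin{enumerate}[\rm(1)]
\item If $\Tor^{K}_{+}(A,A)=0$, then $\Hoch^{\bdot}(R/K)\cong\Ext^{\bdot}_{A^{\ev}}(A,A)$ as algebras.
\item If $A$ is projective over $K$, then $\Hoch^{\bdot}(R/K)\cong\Hoch^{\bdot}(A/K,A)$ as Gerstenhaber
algebras.
\item The assumption that $R$ resolves $A$ is satisfied whenever the $f_{j}$ form a basis of $I/I^{2}$
and $\bigwedge_{A}(I/I^{2})\to\Tor^{P}(A,A)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $R$ is free over $K$, its Hochschild cohomology is $\Ext_{R^{\ev}}(R,R)$, and the hypothesis says
that $R^{\ev}\to A^{\ev}$ is a quasiisomorphism.

(2) Of the maps of Hochschild complexes $C(R,R)\to C(R,A)\leftarrow C(A,A)$, both are quasiisomorphisms
and the first is surjective. So their fibre product maps quasiisomorphically to $C(R,R)$ and to
$C(A,A)$. It consists of the cochains on $R$ that descend to $A$, and is closed under $\cup$ and $\circ$.

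(3) The hypothesis says that $-\otimes^{\mathbb L}_{P}A$ annihilates the cone of $R\to A$. The homology
of this cone is bounded and consists of $A$--modules. Its lowest nonzero homology module would survive
that functor, so there is none.
\end{proof}

\begin{sit}
A {\em curved DG algebra\/} is a graded algebra $T$ with a derivation $d_{T}$ of degree $1$ and an
element $\vartheta$ of degree $2$, such that $d_{T}^{2}=[\vartheta,-]$ and $d_{T}\vartheta=0$. Its
Hochschild differential is obtained by adding to $\delta$ the brackets with $d_{T}$ and $\vartheta$; see
\cite{CT}. It is a derivation for the cup product and for the bracket, so both pass to cohomology.

Give $P$ {\em weight\/} $0$, each $s_{j}$ weight $1$, and each $e_{j}$ weight $-1$. For the algebras below,
let $\sfC^{m}_{w}$ be the module of normalized cochains of total degree $m$ that raise weight by $w$,
formed as a product over the number of arguments, and put
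\[
\sfC^{m}=\bigcup_{w_{0}}\prod_{w\geqslant w_{0}}\sfC^{m}_{w}\,.
\]
The operations $\cup$ and $\circ$ are defined on such series. Each differential will have the form
$D_{0}+D_{1}$, with $D_{i}$ of weight $i$. Removing the lowest term of a cycle repeatedly shows:
\begin{itemize}
\item[($*$)] If a complex of such series is acyclic for $D_{0}$ in each weight, then it is acyclic for
$D_{0}+D_{1}$, and so is its subcomplex of weights $\geqslant w_{0}$, for every $w_{0}$.
\end{itemize}

An element of $\sfC^{m}_{w}(R)$ has $m-w$ arguments, and $\sfC(R)$ is the usual normalized Hochschild
complex of $R$. An element of $\sfC^{m}_{w}(Q)$ has $m-2w$ arguments, so the series in $\sfC(Q)$ are
finite. We equip $\sfC(Q)$ with the differential
\[
Du=\delta u+u\circ W\,.
\]
\end{sit}

\begin{proposition}
\label{prop:red}
The complexes $\sfC(R)$ and $(\sfC(Q),D)$ are linked by quasiisomorphisms that preserve $\cup$ and $\circ$
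and remain quasiisomorphisms in weights $\geqslant w_{0}$, for every $w_{0}$.
\end{proposition}

\begin{proof}
Consider the $R$--$Q$--bimodule $X=R\otimes_{P}Q$ and the algebra
\[
T=\begin{pmatrix}R&X\\0&Q\end{pmatrix}.
\]
Let $d_{T}$ be the Koszul differential on $R$, zero on $Q$, and
$\sum_{j}e_{j}s_{j}+\sum_{j}f_{j}\,\partial/\partial e_{j}$ on $X$. Its square is multiplication by $W$
on $X$, so $T$ is a curved DG algebra with $\vartheta=-W\in Q$. The sign with which $W$ enters the
Hochschild differential is immaterial, as it is changed by the automorphism $s_{j}\mapsto-s_{j}$.

Form $\sfC(T)$ relative to the diagonal subalgebra $K\times K$. Restriction gives surjections
$\sfC(R)\leftarrow\sfC(T)\to\sfC(Q)$ that preserve differentials, $\cup$ and $\circ$. By ($*$) it suffices
to show that their kernels are acyclic for $D_{0}$.

The differential $D_{0}$ belongs to the DG algebra in which $R$ is replaced by $R_{0}=(R,0)$ and $X$ by
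$X_{0}=(X,\sum e_{j}s_{j})$, and which has no curvature. As in \cite{Kel}, the two kernels are, up to
shift, the cones of the maps that
\[
Q\to\RHom_{R_{0}}(X_{0},X_{0})\qquad\text{and}\qquad R_{0}\to\RHom_{Q}(X_{0},X_{0})
\]
induce on Hochschild cochains of $Q$, respectively of $R_{0}$, with these coefficients. Here $\RHom$ is
weight graded and computed with bar resolutions, which is legitimate as all modules are free over $K$ and
bounded in each weight. It remains to see that the two displayed maps are quasiisomorphisms.

Over $Q$, the module $X_{0}$ is semifree of finite rank, and $\End_{Q}(X_{0})$ is the tensor product of
$R_{0}$ with the Koszul complex on the $s_{j}$ over $K[s]$, whose odd generators are the
$\partial/\partial e_{j}$. This settles the second map.

For the first, the inclusion $Pe_{1}\cdots e_{c}\subseteq X_{0}$ is an $R_{0}$--linear quasiisomorphism.
Resolve $P$ over $R_{0}$ by adjoining divided power variables that kill the $e_{j}$, as in \cite{Ta}. Up
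to shift, $\RHom_{R_{0}}(X_{0},X_{0})$ is then computed by $X[\tilde s_{1},\dots,\tilde s_{c}]$ with
differential $\sum e_{j}(s_{j}-\tilde s_{j})$. No completion occurs, since the weights of $X$ are bounded
below. The cohomology is the free $Q$--module on $e_{1}\cdots e_{c}$, the class of the inclusion, as
required.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}
\label{sec:A}

\begin{sit}
For $\alpha\neq0$ let $\rho_{\alpha}$ be the $1$--cochain $\partial^{(\alpha)}$ on $Q$, and set
$\rho_{i}=\rho_{\epsilon_{i}}$. We write cup products by juxtaposition. By triangularity on monomials,
each normalized $k$--cochain is uniquely a possibly infinite $Q$--linear combination of the words
$\rho_{\alpha_{1}}\cdots\rho_{\alpha_{k}}$. The differential $D$ is a $Q$--linear derivation, and the
product rule gives
\[
D\rho_{\alpha}=\partial^{(\alpha)}W-\sum_{\beta+\gamma=\alpha,\ \beta,\gamma\neq0}\rho_{\beta}\rho_{\gamma}\,.
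\]
For the generating series $\rho(y)=\sum_{\alpha\neq0}\rho_{\alpha}y^{\alpha}$ this reads
\begin{equation}
\label{MC}
D\rho(y)+\rho(y)^{2}=W(z+y)-W(z)\,.
\end{equation}

In particular $D\rho_{i}=W_{i}$, so the $Q$--linear map
\[
\varepsilon\colon\calv\to\sfC(Q)\,,\qquad
\varepsilon(t_{i_{1}}\cdots t_{i_{k}})=\rho_{i_{1}}\cdots\rho_{i_{k}}\quad(i_{1}<\dots<i_{k})\,,
\]
is a morphism of complexes. Give $t_{i}$ the weight opposite to that of $z_{i}$. The weight zero parts of
the two differentials are $0$ and $\delta$. For these, $\varepsilon$ is the classical isomorphism from
polyvector fields to the Hochschild cohomology of a polynomial ring, valid over any $K$ by the Koszul
resolution of the diagonal. By ($*$) applied to its cone, $\varepsilon$ is a quasiisomorphism.
\end{sit}

\begin{sit}
\label{sit:filt}
An element of $\calv$ of degree $m$ and length $k$ has weight $(m-k)/2$. Since $\varepsilon$ and the maps
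of Proposition \ref{prop:red} are quasiisomorphisms in weights $\geqslant(m-k)/2$, the description of the
Hodge filtration in \ref{sit:V} follows.
\end{sit}

We next construct a left inverse of $\varepsilon$. For $\alpha\neq0$ let $\min\alpha$ be the least index
$i$ with $\alpha_{i}\neq0$. Define $Q$--linear operators on $\calv$ by
\begin{equation}
\label{tau}
\begin{aligned}
\tau_{\epsilon_{i}}=\tau_{i}&=(t_{i}\wedge-)+\sum_{j\leqslant i}\partial^{(\epsilon_{i}+\epsilon_{j})}(W)\,\iota_{j}\,,\\
\tau_{\alpha}&=\sum_{j\leqslant\min\alpha}\partial^{(\alpha+\epsilon_{j})}(W)\,\iota_{j}
\qquad\text{for }|\alpha|\geqslant2\,.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:action}
Letting $\rho_{\alpha}$ act as $\tau_{\alpha}$ makes $\calv$ a DG module over $\sfC(Q)$. The operator
$\tau_{i}$ is left multiplication by $t_{i}$ in $\Cliff(W)$.
\end{lemma}

\begin{proof}
Put $\nabla_{j}=\sum_{\min\alpha=j}\partial^{(\alpha)}(W)\,y^{\alpha-\epsilon_{j}}$, so that
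$\sum y_{j}\nabla_{j}=W(z+y)-W(z)$. For $\tau(y)=\sum\tau_{\alpha}y^{\alpha}$ one has
\[
d+\tau(y)=\sum_{j}y_{j}(t_{j}\wedge-)+\sum_{j}\nabla_{j}\iota_{j}\,.
\]
Squaring gives $[d,\tau(y)]+\tau(y)^{2}=W(z+y)-W(z)$, which is (\ref{MC}). Infinite combinations of words
cause no difficulty: almost all $\tau_{\alpha}$ vanish, so among the words with $k$ letters all but
finitely many act as zero together with their differentials. This proves the first claim.

For $|\alpha|\geqslant2$ the operator $\tau_{\alpha}$ anticommutes with $d$. So the part of the last
identity that is quadratic in $y$ says that the $\tau_{i}$ satisfy the relations of $\Cliff(W)$. Finally,
(\ref{tau}) gives $\tau_{i_{1}}\cdots\tau_{i_{k}}(1)=t_{i_{1}}\wedge\dots\wedge t_{i_{k}}$ for
$i_{1}<\dots<i_{k}$. Hence $\calv$ is the regular representation.
\end{proof}

Define $\pi\colon\sfC(Q)\to\calv$ by $\pi(u)=u\cdot1$. By the lemma, $\pi$ is a morphism of complexes,
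$\pi\varepsilon=\id$, and $\pi(\varepsilon a\cup\varepsilon b)$ is the Clifford product $ab$. Thus $\pi$
and $\varepsilon$ induce inverse isomorphisms of algebras in cohomology. In view of Proposition
\ref{prop:red}, it remains to show that
\[
\pi(\varepsilon a\circ\varepsilon b)=a\circ b\,.
\]

Let $a=\varphi\, t_{i_{1}}\cdots t_{i_{k}}$ and $b=\psi\, t_{j_{1}}\cdots t_{j_{l}}$, with increasing
indices. By definition,
\[
\varepsilon a\circ\varepsilon b=\sum_{r}(-1)^{(r-1)(l-1)}\varphi\,
\rho_{i_{1}}\cdots\rho_{i_{r-1}}\,(\rho_{i_{r}}\circ\varepsilon b)\,\rho_{i_{r+1}}\cdots\rho_{i_{k}}\,,
\]
and by the product rule
\[
\rho_{i_{r}}\circ\varepsilon b=\varepsilon(\partial_{i_{r}}b)+\sum_{q=1}^{l}\psi\,
\rho_{j_{1}}\cdots\rho_{j_{q-1}}\,(\partial_{i_{r}}\partial_{j_{q}})\,\rho_{j_{q+1}}\cdots\rho_{j_{l}}\,.
\]
Under $\pi$, the terms $\varepsilon(\partial_{i_{r}}b)$ give exactly (\ref{circ}). The cochain
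$\partial_{i_{r}}\partial_{j_{q}}$ is $\rho_{\alpha}$ or $2\rho_{\alpha}$ for
$\alpha=\epsilon_{i_{r}}+\epsilon_{j_{q}}$. It therefore acts through the $\iota_{j}$ with
$j\leqslant\min(i_{r},j_{q})$. It is applied to
\[
\tau_{j_{q+1}}\cdots\tau_{j_{l}}\,\tau_{i_{r+1}}\cdots\tau_{i_{k}}(1)\,,
\]
which involves only generators $t_{j}$ with $j>\min(i_{r},j_{q})$. So all the remaining terms vanish, and
Theorem \ref{ThmA} is proved.\qed

\section{Comparison with the Schouten Bracket}
\label{sec:B}

Until the proof of Theorem \ref{ThmB} the ring $K$ is arbitrary. Brackets of operators are graded
commutators, and $\sim$ means that two maps $\calv\otimes\calv\to\calv$ differ by a boundary in the
complex of $K$--linear maps.

\begin{sit}
Let $\calz$ be the graded commutative algebra of operators on $\calv\otimes\calv$ generated by
$Q\otimes Q$ and the $\iota'_{i},\iota''_{i}$. Its elements commute with $d$ in the graded sense. In an
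expression $\mu Z$ with $Z\in\calz$ it does not matter whether coefficients are evaluated at $z'$ or at
$z''$.

If $Z\in\calz$ is a sum of terms $Z_{a}$, each a function times a product of two $\iota$'s, put
$e^{Z}=\prod(1+Z_{a})$. The usual rules for exponentials apply, as one checks with generic coefficients
over $\mathbb Q$. With $B=\sum B_{i}$ and a scalar $\lambda$, we have $e^{\lambda B}=\prod(1+\lambda B_{i})$
and $\mu e^{\lambda B}=\mu\prod(1+\lambda B^{j})$.

A direct computation gives
\begin{equation}
\label{dh}
[d,h_{i}]=-B_{i}\,,\qquad[d,h^{j}]=B^{j}\,.
\end{equation}
Consequently, if $\fb\subseteq\calz$ is the ideal generated by all $B_{i}$ and $B^{j}$, then
\begin{equation}
\label{ideal}
\mu Z\sim0\qquad\text{for }Z\in\fb\,.
\end{equation}

For a set $S$ of indices write $\Pi_{S}(\lambda)=\prod_{i\in S}(1-\lambda B_{i})$ and
$\Pi^{S}(\lambda)=\prod_{j\in S}(1-\lambda B^{j})$, and define
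\[
U(\lambda)=\sum_{i}\Pi_{>i}(\lambda)\,\lambda h_{i}\,,\qquad
V(\lambda)=\sum_{j}\Pi^{<j}(\lambda)\,\lambda h^{j}\,.
\]
Then
\[
\ell(\lambda):=\mu\big(U(\lambda)+V(\lambda)\big)=\sum_{r\geqslant1}\lambda^{r}\ell_{r}\,.
\]
By (\ref{dh}) and telescoping, $[d,U(\lambda)]=\prod(1-\lambda B_{i})-1$ and
$[d,V(\lambda)]=1-\prod(1-\lambda B^{j})$. Hence $[d,\ell(\lambda)]=0$. Taking for $\lambda$ an
indeterminate, we see that each $\ell_{r}$ passes to cohomology.
\end{sit}

\begin{lemma}
\label{lem:wick}
Let $\beta=\sum_{j\leqslant i}\partial^{(\epsilon_{i}+\epsilon_{j})}(W)\,\iota''_{j}\iota'_{i}$. The product of
$\Cliff(W)$ is $m=\mu e^{\beta}$, and the bracket of Theorem {\em\ref{ThmA}} is
\[
[a,b]=(-1)^{(|a|-1)|b|}\,m\big(U(1)+V(1)\big)(a\otimes b)\,.
\]
\end{lemma}

\begin{proof}
Let $a=t_{i}a_{1}$, where $a_{1}$ involves only indices greater than $i$. Then
\[
e^{\beta}(a\otimes b)=\Big(t'_{i}+\sum_{j\leqslant i}\partial^{(\epsilon_{i}+\epsilon_{j})}(W)\,\iota''_{j}\Big)
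e^{\beta}(a_{1}\otimes b)\,.
\]
For $j\leqslant i$ the operator $\iota'_{j}$ kills $e^{\beta}(a_{1}\otimes b)$, so we may replace
$\iota''_{j}$ by $\iota'_{j}+\iota''_{j}$. As $\mu(\iota'_{j}+\iota''_{j})=\iota_{j}\mu$, we obtain
$\mu e^{\beta}(a\otimes b)=\tau_{i}\,\mu e^{\beta}(a_{1}\otimes b)$. The first claim follows by induction
from Lemma \ref{lem:action}.

In $\Cliff(W)$ one has $t_{i}b-(-1)^{|b|}bt_{i}=\sum_{j}W_{ij}\iota_{j}b$, since both sides are derivations
in $b$ that agree on generators. Suppose every index in $L$ is smaller than every index in $M$. Using this
rule to move the letters of $t_{M}$ to the left, or those of $t_{L}$ to the right, one at a time, gives
\begin{align*}
(-1)^{|b||M|}\,t_{L}\,b\,t_{M}&=m\,\Pi_{M}(1)\,(t_{L}t_{M}\otimes b)\,,\\
(-1)^{|a||L|}\,t_{L}\,a\,t_{M}&=m\,\Pi^{L}(1)\,(a\otimes t_{L}t_{M})\,.
\end{align*}
Now take monomials $a,b$ of lengths $k,l$. Removing the $r$th letter of $a$ by $h_{i_{r}}$ produces the
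sign $(-1)^{r-1}$, and removing the $r$th letter of $b$ by $h^{j_{r}}$ produces $(-1)^{k+r-1}$. Modulo $2$,
\[
(r-1)(l-1)+l(k-r)\equiv(k-1)l+(r-1)\,,\qquad(r-1)(k-1)+k(r-1)\equiv r-1\,.
\]
So (\ref{circ}) becomes $a\circ b=(-1)^{(k-1)l}mU(1)(a\otimes b)$ and $b\circ a=(-1)^{k}mV(1)(a\otimes b)$,
which yields the second claim.
\end{proof}

\begin{remark}
\label{rem:BR}
Since $W$ is linear in the $s_{j}$, we have $\beta=\beta_{0}+\sum_{i>n}B_{i}$, where $\beta_{0}$ involves
only indices up to $n$. By (\ref{ideal}), $m\sim\mu e^{\beta_{0}}$. The quasiisomorphism $\kappa$ of
\ref{sit:V} carries $\mu e^{\beta_{0}}$ to the product of the Clifford algebra over $A[s]$ on
$t_{1},\dots,t_{n}$. This is the DG algebra of \cite[Thm.~2.11]{BR}, and that theorem follows.
\end{remark}

\begin{lemma}
\label{lem:absorb}
For scalars or indeterminates $\lambda,\nu$ one has $\mu e^{\lambda B}(U(\nu)+V(\nu))\sim\ell(\nu)$.
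\end{lemma}

\begin{proof}
By (\ref{dh}), $e^{\lambda B}-1$ is a boundary in $\End_{K}(\calv\otimes\calv)$. As $\ell(\nu)$ is a cycle,
$\ell(\nu)e^{\lambda B}\sim\ell(\nu)$. It remains to move $e^{\lambda B}$ to the left. It commutes with
$V(\nu)$, which differentiates only $z'$. Further,
\begin{equation}
\label{hB}
[h_{r},B_{i}]=\sum_{j}W_{irj}(z'')\,\iota''_{j}\iota'_{i}\iota'_{r}\,.
\end{equation}
So $[U(\nu),e^{\lambda B}]$ lies in $\calz$ and is congruent modulo $\fb$ to
$\lambda\nu\sum_{r,i}[h_{r},B_{i}]$. This sum is zero, because (\ref{hB}) is alternating in $i$ and $r$.
Now apply (\ref{ideal}).
\end{proof}

Prime powers enter through the next result, which says that $\ell(\lambda)$ is almost additive in
$\lambda$. Put
\[
C=\sum_{i<j}\sum_{l}W_{ijl}\left(\iota''_{l}\iota'_{i}\iota'_{j}+\iota'_{l}\iota''_{i}\iota''_{j}\right).
\]

\begin{proposition}
\label{prop:add}
Over $K[\lambda,\nu]$ one has $\ell(\lambda+\nu)\sim\ell(\lambda)+\ell(\nu)-\lambda\nu\,\mu C$. Hence
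\[
2\ell_{2}\sim-\mu C\,,\qquad\binom{r}{i}\ell_{r}\sim0\quad\text{for }r\geqslant3\text{ and }0<i<r\,.
\]
\end{proposition}

\begin{proof}
Write $(q,r)$ for the set of indices strictly between $q$ and $r$, and consider
\[
Y=\sum_{q<r}\Pi_{>r}(\lambda+\nu)\;\nu h_{r}\;\Pi_{(q,r)}(\lambda)\;\lambda h_{q}\,.
\]
We have the telescoping sums
\begin{align*}
\sum_{r:\,r>q}\Pi_{>r}(\lambda+\nu)(-\nu B_{r})\Pi_{(q,r)}(\lambda)&=\Pi_{>q}(\lambda+\nu)-\Pi_{>q}(\lambda)\,,\\
\sum_{q:\,q<r}\Pi_{(q,r)}(\lambda)(-\lambda B_{q})&=\Pi_{<r}(\lambda)-1\,.
\end{align*}
Together with (\ref{dh}) they give
\[
[d,Y]=U(\lambda+\nu)-U(\lambda)-\sum_{r}\Pi_{>r}(\lambda+\nu)\,\nu h_{r}\,\Pi_{<r}(\lambda)\,.
\]
In the last sum move $h_{r}$ to the right. As $B_{i}^{2}=0$ and $B_{r}h_{r}=0$, the resulting terms add up
to $e^{-\lambda B}U(\nu)$. The commutators lie in $\calz$, and modulo $\fb$ they add up to
$-\lambda\nu\sum_{i<r}[h_{r},B_{i}]$. Thus
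\[
\mu U(\lambda+\nu)\sim\mu U(\lambda)+\mu e^{-\lambda B}U(\nu)-\lambda\nu\,\mu\sum_{i<r}[h_{r},B_{i}]\,.
\]
The same calculation with $-h^{j}$ and $B^{j}$ in place of $h_{i}$ and $B_{i}$, and with the order of the
indices reversed, gives
\[
\mu V(\lambda+\nu)\sim\mu V(\lambda)+\mu e^{-\lambda B}V(\nu)-\lambda\nu\,\mu\sum_{r<j}[h^{r},B^{j}]\,.
\]
Here $[h^{r},B^{j}]=\sum_{i}W_{rji}(z')\,\iota'_{i}\iota''_{r}\iota''_{j}$. By this and (\ref{hB}), the two
sums of commutators are the two halves of $C$. Add the two relations and apply Lemma \ref{lem:absorb}. The
last assertions follow by comparing coefficients of $\lambda^{i}\nu^{r-i}$.
\end{proof}

\subsection*{Proof of Theorem \ref{ThmB}}
We have $g=e^{\omega}$ for $\omega=\frac12\sum_{i<j}W_{ij}\iota_{i}\iota_{j}$. Put
\[
\gamma=\tfrac12\sum_{i<j}W_{ij}\left(\iota'_{i}\iota''_{j}+\iota''_{i}\iota'_{j}\right).
\]
Then $\beta=\frac12B+\gamma$, while $\iota_{i}\mu=\mu(\iota'_{i}+\iota''_{i})$ gives
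$g\mu=\mu e^{\gamma}(g\otimes g)$. Therefore
\begin{equation}
\label{conj}
g^{-1}m(g\otimes g)=\mu e^{B/2}\,.
\end{equation}
The right hand side is homotopic to $\mu$ by (\ref{ideal}). With Theorem \ref{ThmA} this proves (1).

By Lemma \ref{lem:wick} and (\ref{conj}), the bracket transported by $g$ is, apart from the sign
$(-1)^{(|a|-1)|b|}$, the map
\[
\mu e^{B/2}\,(g\otimes g)^{-1}\big(U(1)+V(1)\big)(g\otimes g)\,.
\]
Conjugation by $g\otimes g$ fixes $\calz$. It adds $\iota'_{l}(\partial_{l}\omega)''$ to $h_{l}$ and
$\iota''_{l}(\partial_{l}\omega)'$ to $h^{l}$, where $\partial_{l}$ is applied to the coefficients of
$\omega$. These added terms lie in $\calz$ and sum to $\frac12C$. By (\ref{ideal}) and Lemma
\ref{lem:absorb}, the displayed map is thus homotopic to
\[
\ell(1)+\tfrac12\mu C\ \sim\ \ell_{1}+\sum_{r\geqslant3}\ell_{r}\,,
\]
the last step by Proposition \ref{prop:add}.

The greatest common divisor of the $\binom{r}{i}$ with $0<i<r$ is $p$ if $r$ is a power of the prime $p$,
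and $1$ otherwise. So for $r\geqslant3$ the same proposition shows that $p\,\ell_{r}\sim0$ in the first case
and $\ell_{r}\sim0$ in the second. Finally, $\ell_{r}(a\otimes b)=0$ if $a$ and $b$ both have length less
than $r$. As $H(\calv)$ lives in lengths at most $n$, the terms with $r>n$ vanish on it. This proves (2).\qed

\section{An Example in Each Odd Characteristic}
\label{sec:C}

Here we prove Theorem \ref{ThmC}. Let $K$ be a field of odd characteristic $p$. Throughout, the index $i$
runs from $1$ to $2p-1$ and the index $j$ from $1$ to $p-1$.

\begin{sit}
Take variables $X_{ij},Y_{i},x_{i},y_{j},v_{j},u$, and abbreviate $H_{ij}=X_{ij}^{p}$ and $w_{i}=Y_{i}^{p}$.
Let $A$ be defined by the equations
\[
H_{ij}^{2}\,,\quad w_{i}^{p+1}\,,\quad x_{i}^{p}\,,\quad y_{j}^{p}\,,\quad v_{j}^{p}\,,\qquad
f=u^{p}+\sum_{i,j}H_{ij}(x_{i}y_{j}+w_{i}v_{j})\,.
\]
There are as many equations as variables, and all variables are nilpotent in $A$. So $A$ is a finite
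dimensional local complete intersection. All equations except $f$ have vanishing derivatives. Let $s$ be the
variable of degree $2$ attached to $f$, and let $\xi_{i},\eta_{j},\theta_{j}\in\calv$ be the odd generators
attached to $x_{i},y_{j},v_{j}$. The $x_{i}$ are listed in their natural order.

Let $\calv_{0}\subseteq\calv$ be the DG subalgebra, for the exterior product, generated by the variables
$X,Y,x,y,v,s$, by $\xi,\eta,\theta$, and by the odd generators whose differentials are the $H_{ij}^{2}$ and
$w_{i}^{p+1}$. With $S=K[X,Y]/(H_{ij}^{2},w_{i}^{p+1})$, there is a surjective quasiisomorphism from
$\calv_{0}$ onto
\[
\overline\calv=S[x,y,v,s]\otimes{\bigwedge}(\xi,\eta,\theta)\,,\qquad
d=s\sum_{i,j}H_{ij}\left(y_{j}\iota_{\xi_{i}}+x_{i}\iota_{\eta_{j}}+w_{i}\iota_{\theta_{j}}\right).
\]
It respects degree, length, and the {\em $(x,\eta)$--degree}, which counts the factors $x_{i}$ and $\eta_{j}$
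and is preserved by $d$. So homogeneous cycles lift to homogeneous cycles.

On $\calv_{0}\otimes\calv_{0}$, only the operators $h$ indexed by $x,y,v$ are nonzero, and the only Hessian
entries that contribute to the operators $B$ are $W_{x_{i}y_{j}}=W_{y_{j}x_{i}}=sH_{ij}$. Hence the $\ell_{r}$
restrict to $\calv_{0}$ and descend to $\overline\calv$.
\end{sit}

\begin{sit}
In $S$ put
\[
c_{j}=\prod_{i}H_{ij}\,,\quad H^{*}_{ij}=\prod_{i'\neq i}H_{i'j}\,,\qquad
c_{0}=\prod_{i}w_{i}^{p}\,,\quad w^{*}_{i}=w_{i}^{p-1}\prod_{i'\neq i}w_{i'}^{p}\,.
\]
Then $H_{ij}H^{*}_{i'j}=\delta_{ii'}c_{j}$ and $w_{i}^{*}w_{i'}=\delta_{ii'}c_{0}$. For a family
$\mathbf r=(r_{i})$ in $S$ write $\xi(\mathbf r)=\sum r_{i}\xi_{i}$. If $q_{i}r_{i'}=\delta_{ii'}c$ and
$G\in\overline\calv$ is homogeneous of degree $p-1$ in the $\xi_{i}$, then Euler's identity gives
\begin{equation}
\label{euler}
\sum_{i}q_{i}\iota_{\xi_{i}}\big(\xi(\mathbf r)\,G\big)=\big((2p-1)-(p-1)\big)\,c\,G=0\,.
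\end{equation}

With $H_{j}^{*}=(H^{*}_{ij})_{i}$ and $\Theta=\theta_{1}\cdots\theta_{p-1}$, define
\[
a=\xi(w)\,\xi(H_{1}^{*})\cdots\xi(H_{p-1}^{*})\,\Theta\,.
\]
Let $b$ be the component of $(x,\eta)$--degree $p$ of
\[
\Delta\prod_{j}(\eta_{j}-\theta_{j})\,,\qquad\text{where}\quad
\Delta=\prod_{i}\ \sum_{e=0}^{p}x_{i}^{e}w_{i}^{p-e}\,.
\]
The lengths of $a$ and $b$ are $2p-1$ and $p-1$.
\end{sit}

\begin{lemma}
\label{lem:ab}
The elements $a,b$ are cycles in $\overline\calv$, and
\[
\{a,b\}_{1}=0\,,\qquad\{a,b\}_{p}=\pm\, s^{p-1}c_{0}c_{1}\cdots c_{p-1}\Theta\,.
\]
\end{lemma}

\begin{proof}
By (\ref{euler}), $\sum_{i}H_{ij}\iota_{\xi_{i}}a=0$ for each $j$. Also
$(\sum_{i}H_{ij}w_{i})\,\xi(H_{j}^{*})=c_{j}\xi(w)$ and $\xi(w)^{2}=0$, so $\sum_{i}H_{ij}w_{i}$ annihilates
$a$. Thus $da=0$.

Next, $d(\eta_{j}-\theta_{j})=s\sum_{i}H_{ij}(x_{i}-w_{i})$, and $(x_{i}-w_{i})\Delta$ is divisible by
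$x_{i}^{p+1}$. So the differential of $\Delta\prod(\eta_{j}-\theta_{j})$ has no component of
$(x,\eta)$--degree $p$, and $db=0$.

The element $a$ has coefficients in $S$ and involves no $\eta_{j}$, and $b$ involves no $v_{j}$. Therefore,
among the operators $h$, only $\iota'_{\xi_{i}}\partial''_{x_{i}}$ acts nontrivially on $a\otimes b$. Since
$\Theta$ divides $a$ and no operator removes a $\theta_{j}$, only the part of $b$ that is free of the
$\theta_{j}$ contributes. That part is
\[
\Big(\sum_{i}w_{i}^{*}x_{i}\Big)\eta_{1}\cdots\eta_{p-1}\,.
\]
Thus $\{a,b\}_{1}=\pm(\sum_{i}w_{i}^{*}\iota_{\xi_{i}}a)\,\eta_{1}\cdots\eta_{p-1}$, which vanishes by
(\ref{euler}).

Expanding the definition, $\ell_{p}(a\otimes b)$ is the sum of the terms
\[
s^{p-1}\mu\prod_{j}\left(H_{\sigma(j)j}\,\iota''_{\eta_{j}}\iota'_{\xi_{\sigma(j)}}\right)
w^{*}_{\sigma(0)}\,\iota'_{\xi_{\sigma(0)}}\,(a\otimes\eta_{1}\cdots\eta_{p-1})
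\]
over the injections $\sigma\colon\{0,\dots,p-1\}\to\{1,\dots,2p-1\}$ whose least value is $\sigma(0)$. Now
\[
w^{*}_{\sigma(0)}\prod_{j}H_{\sigma(j)j}\cdot a
=c_{0}\cdots c_{p-1}\,\xi_{\sigma(0)}\cdots\xi_{\sigma(p-1)}\Theta\,.
\]
Hence each term equals $\pm s^{p-1}c_{0}\cdots c_{p-1}\Theta$, with a sign that does not depend on $\sigma$.
The number of terms is $\binom{2p-1}{p}(p-1)!$, which is $-1$ modulo $p$ by the theorems of Lucas and Wilson.
\end{proof}

\begin{sit}
Lift $a$ and $b$ to homogeneous cycles in $\calv_{0}$, denoted by the same letters. Let
$F\colon\calv\to K$ take the coefficient of the monomial $s^{p-1}c_{0}\cdots c_{p-1}\Theta$.

The functional $F$ vanishes on boundaries. Indeed, the terms of $d$ containing some $\iota_{\theta_{j}}$
cannot produce $\Theta$. All other terms have coefficients in the monomial ideal generated by $x,y,v,u$ and
the $H_{ij}^{2},w_{i}^{p+1}$, which does not contain $s^{p-1}c_{0}\cdots c_{p-1}$. In $H(\calv)$ we now have
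\begin{equation}
\label{three}
\{a,b\}_{1}=0\,,\qquad F\{a,b\}_{p}\neq0\,,\qquad F\{a',b\}_{1}=0\ \text{ for all }a'\,.
\end{equation}
The first two statements follow from Lemma \ref{lem:ab}. For the third, each term of $\{a',b\}_{1}$ is a
multiple of a first derivative of $b$, with respect to an even or an odd variable. It therefore has
$(x,\eta)$--degree at least $p-1>0$.
\end{sit}

\subsection*{Proof of Theorem \ref{ThmC}}
By (\ref{three}), $\{\ ,\ \}_{p}$ is nonzero on cohomology. Suppose that a filtered isomorphism as in the
theorem exists. By Theorem \ref{ThmB} we may view it as a degree preserving linear automorphism $\phi$ of
$H(\calv)$ with
\begin{equation}
\label{iso}
\phi\{-,-\}_{1}=\{\phi-,\phi-\}_{1}+\{\phi-,\phi-\}_{p}+\{\phi-,\phi-\}_{p^{2}}+\cdots\,.
\end{equation}
Since length and degree have the same parity, $\phi=\phi_{0}+\phi_{1}+\cdots$, where $\phi_{k}$ lowers length
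by $2k$. Assign {\em order\/} $k$ to $\phi_{k}$ and order $r-1$ to $\{\ ,\ \}_{r}$. Then (\ref{iso}) holds
order by order, and we use it only in orders less than $p$.

In order $0$ it says that $\phi_{0}$ is an automorphism of the Schouten bracket. Replacing $\phi$ by
$\phi\phi_{0}^{-1}$, we may assume $\phi_{0}=\id$. Suppose $1\leqslant k<p-1$ and
$\phi_{1}=\dots=\phi_{k-1}=0$. In order $k$, equation (\ref{iso}) says that $\phi_{k}$ is a derivation of the
Schouten bracket. The truncated exponential $\psi=\sum_{e<p}(-\phi_{k})^{e}/e!$ then preserves that bracket in
orders less than $p$. Replacing $\phi$ by $\phi\psi$ retains (\ref{iso}) in those orders and removes
$\phi_{k}$.

We may thus assume $\phi_{1}=\dots=\phi_{p-2}=0$. In order $p-1$, equation (\ref{iso}) gives
\[
\phi_{p-1}\{a,b\}_{1}=\{\phi_{p-1}a,b\}_{1}+\{a,\phi_{p-1}b\}_{1}+\{a,b\}_{p}\,.
\]
Here $\phi_{p-1}b=0$, because $b$ has length $p-1<2(p-1)$. Applying $F$ and using (\ref{three}), we get
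$F\{a,b\}_{p}=0$, a contradiction.\qed

\end{document}
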